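# A Karpelevič theorem for Markov chains with prescribed deterministic transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prescribe the successors of some states of a finite Markov chain, and leave the other rows of the transition matrix free. We determine the set of all possible eigenvalues, for every such prescription. The boundary is given by the equations of Karpelevič and Ito, with the exponent $\lfloor n/q\rfloor$ replaced by a bin-covering number of the deterministic path lengths. Karpelevič's theorem and Kirkland's theorem on Leslie matrices are the two extreme cases. The case of two paths answers a question left open by Verbeken and Ginis. We also obtain the exact regions for stochastic matrices with at most $k$ random rows and for stochastic matrix polynomials. The proof is elementary and does not assume Karpelevič's theorem.

## 1. Introduction

### 1.1 The problem and earlier work

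Let $\mathbf n=(n_1,\dots,n_k)$ be positive integers with sum $n\ge2$. Arrange $n$ states in $k$ disjoint paths with $n_1,\dots,n_k$ states. A nonnegative matrix has *type* $\mathbf n$ if the row of each state that is not last in its path is the unit vector pointing to the next state. The other $k$ rows are *free*. Let $\Theta(\mathbf n)$ be the set of all eigenvalues of row-stochastic matrices of type $\mathbf n$.

Two cases were known.

* **All rows free.** The set $\Theta_n=\Theta(1,\dots,1)$ was determined by Karpelevič [Ka], after partial results of Dmitriev and Dynkin [DD]. Ito [I] simplified the statement. Kirkland, Laffey and Šmigoc [KLS] gave the boundary radius at each angle. Verbeken and Ginis [VG2] recently gave a new proof.
* **One row free.** Kirkland [Ki] determined $\Theta(n)$, the region of stochastic Leslie matrices.

Verbeken and Ginis [VG1] asked which eigenvalues remain possible when most states have a fixed successor. They solved one model: two paths of equal length, where one of the two last states may move only to the beginnings of the paths. They left open unequal lengths, arbitrary destinations, and the classification of all chains with two free rows.

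Kirkland and Šmigoc [KS] found the sparsest stochastic matrices whose characteristic polynomial is one of Ito's boundary polynomials. That result does not say which eigenvalues are possible with fewer random rows.

We solve the problem for any number of free rows and any deterministic transitions.

### 1.2 Results

Let $F_n$ be the set of reduced fractions in $[0,1]$ with denominator at most $n$. Two of them, $p/q<r/s$, are consecutive exactly when $qr-ps=1$ and $q+s>n$.

For $x\in(0,1)\setminus F_n$, let $p/q$ and $r/s$ be the two neighbours of $x$ in $F_n$, labelled so that $q<s$. Either may be the left neighbour. Put
$$A=2\pi|qx-p|,\qquad B=2\pi|sx-r|.$$
For an integer $d\ge1$ with $A+B/d<\pi$, let $\rho_d(x)$ be the solution in $(0,1)$ of
$$\rho^{s/d}\sin A+\rho^{q}\sin(B/d)=\sin(A+B/d).\tag{1}$$
It exists and is unique, because the left side increases from $0$ to $\sin A+\sin(B/d)$.

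If $A+B/d\ge\pi$, put $\rho_d(x)=0$. This can happen only if $n=2$ or $q=d=1$, since $A+B/d$ is affine in $x$ with endpoint values $2\pi/(qd)$ and $2\pi/s$.

For $1\le q\le n$, define the *covering number*
$$d_{\mathbf n}(q)=\max\Big\{d:\ \text{there are disjoint }I_1,\dots,I_d\subseteq\{1,\dots,k\}\text{ with }\sum_{i\in I_j}n_i\ge q\text{ for all }j\Big\}.$$

**Theorem 1.** *A nonreal number $\rho e^{2\pi ix}$, with $\rho>0$ and $0<x<1$, lies in $\Theta(\mathbf n)$ if and only if*

* *$x\in F_n$ and $\rho\le1$, or*
* *$x\notin F_n$ and $\rho\le\rho_d(x)$, where $d=d_{\mathbf n}(q)$.*

*In the second case, the largest modulus is attained by a matrix in which $d$ rows have two nonzero entries and all other rows have one. The real points of $\Theta(\mathbf n)$ form $[-1,1]$ if $k\ge2$, and $[-1,0]\cup\{1\}$ if $k=1$.*

For $\mathbf n=(1,\dots,1)$ we have $d=\lfloor n/q\rfloor$, which is Karpelevič's theorem. For $k=1$ we have $d=1$. For two paths, the case left open in [VG1], we have $d=2$ if $q\le\min(n_1,n_2)$ and $d=1$ otherwise.

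Deterministic transitions that merge or form cycles reduce to Theorem 1.

**Theorem 2.** *Let $\varphi$ be a partial map from a finite set of states to itself. Consider the stochastic matrices in which $i$ moves to $\varphi(i)$ with probability one wherever $\varphi(i)$ is defined. Let $f_1,\dots,f_k$ be the other states, and let $n_j$ be the largest number of states on a path $i,\varphi(i),\dots,f_j$. Assume $\sum n_j\ge2$.*

*If $\varphi$ has no cycle, the eigenvalues of these matrices form the set $\Theta(\mathbf n)$. Otherwise they form the union of $\Theta(\mathbf n)$, the interval $[0,1]$, and the $c$-th roots of unity for all cycle lengths $c$ of $\varphi$.*

In the excluded case $\sum n_j\le1$, the matrices are triangular apart from the cycles of $\varphi$.

Call a row *random* if it has more than one nonzero entry.

**Corollary 3.** *Let $n\ge2$ and $1\le k\le n$. The eigenvalues of $n\times n$ stochastic matrices with at most $k$ random rows are the points of $[-1,1]$ and the nonreal points described in Theorem 1 with*
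$$d=\min(k,\lfloor n/q\rfloor).$$
*Stochastic matrices with at most $n+k$ nonzero entries have the same largest modulus on every ray.*

**Corollary 4.** *Let $km\ge2$, and let $C_1,\dots,C_m$ range over nonnegative $k\times k$ matrices whose sum is stochastic. The roots of $\det(z^mI-z^{m-1}C_1-\dots-C_m)$ fill the region of Theorem 1 with $n=km$ and $d=\lfloor k/\lceil q/m\rceil\rfloor$.*

**Corollary 5.** *Let $n\ge3$. The open boundary arc of $\Theta_n$ over a Farey interval lies in $\Theta(\mathbf n)$ if $d_{\mathbf n}(q)=\lfloor n/q\rfloor$. Otherwise it is disjoint from $\Theta(\mathbf n)$. Deciding whether a given arc lies in $\Theta(\mathbf n)$ is NP-complete, even with $\mathbf n$ written in unary.*

Our free rows may use all destinations. The region of [VG1], which restricts one of them, is therefore a subset of $\Theta(m,m)$, where $m$ is the common path length.

### 1.3 Method and credit

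Invariant polygons and boundary contact come from [DD]. Deforming a polygon by a chain of central projections is Karpelevič's idea [Ka]. It is reworked in [VG2], which also counts the vertices whose images are not vertices and uses Jensen's inequality as in our Lemma 8. Our realizing matrices follow the patterns in [JP, KS].

Those proofs normalize the polygon by replacing vertices, which changes the lengths of the deterministic paths. We instead keep the lengths fixed and study the full orbits of the vertices. The main new step, Lemmas 13 and 14, shows that these orbits carry two commuting bijections. This viewpoint was suggested by the T-graphs of Kenyon and Sheffield [KeS], though we use no result about them. Lemma 9(b) replaces the usual analytic comparison of different Farey intervals.

## 2. Invariant polygons

In Sections 2–4, $\lambda$ is nonreal. We write $[y,z]$ and $(y,z)$ for closed and open segments. The set $\Theta(\mathbf n)$ is compact and symmetric under conjugation.

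The powers of $\lambda$ lie in no closed half-plane bounded by a line through $0$. So a convex set $P$ that contains a nonzero point and satisfies $\lambda P\subseteq P$ has $0$ in its interior. We call such a polygon *invariant*.

A *progression* of length $m$ is a list $u,\lambda u,\dots,\lambda^{m-1}u$. Its *next term* is $\lambda^m u$. An invariant polygon is *admissible* if its vertices can be covered by $k$ progressions of lengths $n_1,\dots,n_k$.

**Lemma 6.** *$\lambda\in\Theta(\mathbf n)$ if and only if an admissible polygon exists.*

*Proof.* The coordinates of an eigenvector form $k$ such progressions, and their convex hull is invariant.

Conversely, let $P$ be admissible. Restart each progression at its first point in $P$, or at $0$ if it has none, keeping its length. The progressions now lie in $P$ and still cover its vertices. Each next term is a convex combination of their points. These coefficients give the free rows. ∎

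Write $(m_1,\dots,m_b)\preceq\mathbf n$ if there are disjoint sets $I_1,\dots,I_b$ with $\sum_{i\in I_j}n_i\ge m_j$. Progressions can be concatenated. So an invariant polygon spanned by progressions of lengths $\mathbf m\preceq\mathbf n$ is admissible.

**Lemma 7.** *Let $M$ be a substochastic matrix of type $\mathbf m\preceq\mathbf n$, with eigenvalue $\lambda$ and spectral radius $\gamma$. Then $t\lambda\in\Theta(\mathbf n)$ for $0<t\le1/\gamma$.*

*Proof.* By compactness we may assume $t<1/\gamma$. Let $f$ be the indicator vector of the free rows, and put $h=\sum_{i\ge0}t^iM^if$. Then $h>0$ and $tMh=h-f$.

With $H=\operatorname{diag}(h)$, the matrix $tH^{-1}MH$ is therefore substochastic of type $\mathbf m$. It has eigenvalue $t\lambda$. The convex hull of $0$ and the coordinates of an eigenvector is invariant under $t\lambda$. Since $0$ is interior, this polygon is admissible. ∎

In particular, $\lambda\in\Theta(\mathbf n)$ implies $t\lambda\in\Theta(\mathbf n)$ for $0<t\le1$.

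Call $\lambda\in\Theta(\mathbf n)$ *extremal* if $|\lambda|<1$ and $t\lambda\notin\Theta(\mathbf n)$ for all $t>1$. Lemma 7 gives the following test.

**Slack test.** If every state of $M$ can reach a row with sum less than one, then $\gamma<1$, so $\lambda$ is not extremal.

Such rows come from interior points. An interior point of an invariant polygon is a nonnegative combination of the vertices with coefficient sum less than one.

## 3. Rings

Let $\lambda=\rho e^{2\pi ix}$ with $0<\rho<1$. In this section $p/q<x<r/s$ are any fractions with positive denominators, and
$$A=2\pi(qx-p),\qquad B=2\pi(r-sx).$$
Suppose $A<\pi$. A *ring of size $b$* for these fractions is a sequence of nonzero points $w_j$, $j\in\mathbb Z$, such that
$$w_j\in(\lambda^{-q}w_j,\,w_{j+1}),\qquad w_{j+b}=\lambda^{-s}w_j,\qquad \sum_{j=1}^{b}\operatorname{Arg}\frac{w_{j+1}}{w_j}=B.\tag{2}$$

**Lemma 8.** *If a ring of size $b$ exists and $d\ge b$, then $A+B/d<\pi$ and*
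$$\rho^{s/d}\sin A+\rho^q\sin(B/d)\le\sin(A+B/d),\tag{3}$$
*strictly if $d>b$. Conversely, if $A+B/d<\pi$ and equality holds in (3), then a ring of size $d$ exists.*

*Proof.* Let $C>0$ with $A+C<\pi$, and let $y>0$. Comparing areas of triangles with a vertex at $0$ gives
$$1\in(\lambda^{-q},\,y^{-1}e^{iC})\iff y\sin A+\rho^q\sin C=\sin(A+C).\tag{4}$$

In a ring, the ratios $w_{j+1}/w_j$ lie beyond $1$ on the line from $\lambda^{-q}$ through $1$. Their arguments $B_j$ lie in $(0,\pi-A)$, so $A+B/d<\pi$.

The point of this line with argument $\theta$ has log-modulus
$$\psi(\theta)=\log\cos\eta-\log\cos(\theta-\eta)$$
for a constant $\eta$. The function $\psi$ is strictly convex and $\psi(0)=0$. Hence
$$-s\log\rho=\sum_{j=1}^b\psi(B_j)+(d-b)\psi(0)\ge d\,\psi(B/d),$$
strictly if $d>b$. Now apply (4) with $C=B/d$ and $y=e^{-\psi(B/d)}\ge\rho^{s/d}$.

For the converse, put $w_j=(\rho^{-s/d}e^{iB/d})^j$ and use (4). ∎

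Applying both parts, after conjugation if necessary, we get
$$\rho_d(x)>0\ \Longrightarrow\ \rho_{d+1}(x)>\rho_d(x).\tag{5}$$

**Lemma 9.** *Suppose a ring of size $b$ exists, with $q,s\le n$ and $b\le d_{\mathbf n}(q)$.*

*(a) If $q+s>n$, then $\lambda$ is an eigenvalue of a stochastic matrix of type $\mathbf n$ in which $b$ rows have two nonzero entries and the others have one.*

*(b) If $q+s\le n$, then $\lambda$ is not extremal.*

*Proof.* Concatenate the paths into $b$ paths of lengths $m_j\ge q$ with $\sum m_j=n$. Put $u_j=\lambda^{m_1+\dots+m_{j-1}}w_j$ for $1\le j\le b+1$. By (2),
$$\lambda^{m_j}u_j\in(\lambda^{m_j-q}u_j,\,u_{j+1})\quad(1\le j\le b),\qquad u_{b+1}=\lambda^{n-s}u_1.\tag{6}$$
Consider the progressions of lengths $m_1,\dots,m_b$ that start at $u_1,\dots,u_b$.

(a) Here $0\le n-s<q\le m_1$. So both endpoints of each segment in (6) belong to the progressions, and (6) gives the required rows.

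(b) Let $Q$ be the convex hull of $0$ and all $\lambda^iu_j$ with $i\ge0$ and $j\le b$. It is compact, satisfies $\lambda Q\subseteq Q$, and has $0$ in its interior. By (6), no point $\lambda^iu_j$ with $i\ge m_j$ is extreme. So $Q$ is spanned by the progressions.

Put $Z=\lambda^{-q}$, $w=\lambda^{m_b}u_b$ and $y=u_{b+1}$. Then $y=w+\kappa(w-Zw)$ for some $\kappa>0$. Since $n-s\ge q$, the point $Zy$ lies in $Q$.

As $Z$ is nonreal, there is a real-linear functional $\phi$ with $\phi(w)=\phi(Zw)=1$. The identity $Z^2=2(\operatorname{Re}Z)Z-|Z|^2$ gives $\phi(Z^2w)=1-|1-Z|^2$. Therefore
$$\phi(Zy)=1+\kappa|1-Z|^2>1.$$
Thus $0$ and $Zy$ lie strictly on opposite sides of the line through $Zw$ and $y$. Since $w\in(Zw,y)$, the point $w$ is interior to $Q$.

Use (6) for the free rows $j<b$, and a row with sum less than one for $j=b$. Every state reaches this last row, so the slack test applies. ∎

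## 4. Every extremal eigenvalue has a ring

**Proposition 10.** *Let $\lambda$ be extremal. Then $\lambda$ or $\bar\lambda$ has a ring of some size $b$ for fractions $p/q$ and $r/s$ with*
$$qr-ps=1,\qquad q,s\le n,\qquad b\le d_{\mathbf n}(q).$$

Throughout this section $\lambda$ is extremal. Put
$$\Delta(y,z,w)=\operatorname{Im}\big(\overline{(z-y)}\,(w-y)\big).$$
This function is alternating. It is positive when $w$ lies strictly to the left of the directed line from $y$ to $z$. Sides of polygons are written counterclockwise.

### 4.1 Minimal polygons

An *orbit* is a set $\{\lambda^iw:i\in\mathbb Z\}$ with $w\ne0$. Its points in an invariant polygon $P$ are $u,\lambda u,\lambda^2u,\dots$ for a unique $u$. If $z\in P$ is not a vertex, then neither is $\lambda z$. So the vertices in the orbit, if any, form a progression starting at $u$.

Let $N$ be the number of vertices of $P$, and $b$ the number of orbits that contain vertices. Call an admissible polygon *minimal* if $N+b$ is least possible.

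Fix a minimal $P$. Its vertices form progressions of lengths $\ell_1,\dots,\ell_b$, starting at $u_1,\dots,u_b$. Each covering progression lies in a single orbit, so
$$(\ell_1,\dots,\ell_b)\preceq\mathbf n.\tag{7}$$
Minimality therefore gives the following fact.

**(M)** If $b$ progressions of lengths $\ell_1,\dots,\ell_b$ span an invariant polygon, then that polygon is minimal. The progressions lie in distinct orbits, and their $N$ points are its vertices.

**Lemma 11.** *In a minimal polygon, each next term $z_j=\lambda^{\ell_j}u_j$ lies strictly inside a side.*

*Proof.* Write each $z_j$ as a nonnegative combination of vertices. Take the coefficient sum to be at most one, and less than one if $z_j$ is interior. Draw an arrow $j\to i$ if a vertex of orbit $i$ is used.

Suppose a nonempty proper set of orbits were closed under arrows. Its progressions, together with $0$, would span an admissible polygon with smaller $N+b$. So the graph of arrows is strongly connected. By the slack test, no $z_j$ is interior. By the definition of $\ell_j$, no $z_j$ is a vertex. ∎

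Let $\Gamma$ be the union of the $b$ orbits. Write the side containing $z_j$ as $[Lz_j,Rz_j]$. Extend $L$ and $R$ to maps $\Gamma\to\Gamma$ that commute with multiplication by $\lambda$. Then
$$w\in(Lw,Rw)\qquad\text{for every }w\in\Gamma.$$
The *track* of $w$ is the directed line from $Lw$ to $Rw$. The origin lies strictly to its left. Conjugating $\lambda$ and $P$ preserves all our assumptions and interchanges $L$ and $R$.

Consider the decreasing polygons $P_i=\lambda^iP$, and think of $i\in\mathbb Z$ as time. For $w=\lambda^mu_j$, put $\tau(w)=m$ and $\ell(w)=\ell_j$. Then $w$ is a vertex of $P_i$ exactly when
$$\tau(w)-\ell(w)<i\le\tau(w).$$
At time $i=\tau(w)-\ell(w)$, we say that $w$ is *born* on the side $[Lw,Rw]$ of $P_i$. Every vertex of $P_{i+1}$ is either a vertex of $P_i$ or a point born at time $i$.

### 4.2 Motions

A *motion* assigns to each $w\in\Gamma$ a continuous path $w(t)$, $0\le t\le1$, with $w(0)=w$ and $(\lambda w)(t)=\lambda w(t)$. We require that the points are never all zero. The motion is *allowed* if
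$$\Delta\big((Lw)(t),(Rw)(t),w(t)\big)\ge0\qquad\text{for all }w\text{ and }t.\tag{8}$$
It suffices to check (8) for one point of each orbit.

**Lemma 12.** *In an allowed motion, $w(t)$ always lies strictly between $(Lw)(t)$ and $(Rw)(t)$. In particular, equality always holds in (8).*

*Proof.* Call $t$ *good* if two conditions hold. The $N$ moved vertices are the vertices of a convex polygon, in the original order. Each $z_j(t)$ lies strictly inside the corresponding moved side. The value $t=0$ is good.

At a limit of good values, the hull is invariant and each $z_j(t)$ lies on its closed side. By (M), the $N$ points are still distinct vertices and no $z_j(t)$ is a vertex. So the good values form a closed set.

Near a good value, the $N$ points remain in strictly convex position. The point $z_j(t)$ satisfies the inequality of its own side by (8). It satisfies those of the other sides strictly, by continuity. So the polygon is invariant, and it is minimal by (M). Lemma 11 puts $z_j(t)$ on the boundary, hence strictly inside its own side.

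Thus the good values also form an open set, and every $t$ is good. ∎

### 4.3 Two commuting bijections

**Lemma 13.** *$L$ and $R$ are bijections of $\Gamma$.*

*Proof.* By symmetry, consider $R$. It commutes with $\lambda$, and there are finitely many orbits. So it suffices to show that $R(\Gamma)$ meets every orbit.

Suppose it misses an orbit $O$. Put $w(t)=(1-t)w+tRw$ for $w\in O$, and fix all other points. We check (8) at an arbitrary $z\in\Gamma$. The point $Rz$ is fixed, and $z(t)\in[z,Rz]$. If $Lz\notin O$, then (8) is an equality.

Suppose $w=Lz\in O$. Then $[w,Rz]$ is a side of some $P_i$. This polygon is contained in the earlier polygon on whose side $w$ was born. Hence $\Delta(w,Rw,Rz)\ge0$. So $Rw$, and with it $w(t)$, lies weakly to the right of the track of $z$. This gives $\Delta(w(t),Rz,z(t))\ge0$.

The motion is therefore allowed. But $w(1)=Rw$ for $w\in O$, contrary to Lemma 12. ∎

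Put
$$\alpha=L^{-1},\qquad\beta=R.$$
Each step $w\to\alpha w$ or $w\to\beta w$ turns counterclockwise about $0$ through an angle in $(0,\pi)$.

**Lemma 14.**

*(a) $\tau(Lw)<\tau(w)$ and $\tau(Rw)<\tau(w)$ for all $w\in\Gamma$.*

*(b) $LR=RL$, and $\Delta(Lc,Rc,LRc)<0$ for all $c\in\Gamma$.*

*(c) Every side of every $P_i$ has the form $[w,\alpha w]$, $[w,\beta w]$ or $[w,\beta\alpha w]$.*

*Proof.* By Lemma 13, during the life of a vertex $w$ exactly one point is born on a side following $w$, namely $L^{-1}w$. Exactly one is born on a side preceding $w$, namely $R^{-1}w$. The vertex cannot disappear before both births have occurred. This has two consequences.

(i) *Let $[y,z]$ be a side of $P_i$. If neither $L^{-1}y$ nor $R^{-1}z$ was born before time $i$, then a point is eventually born on $[y,z]$.*

Indeed, until this happens neither endpoint can disappear, so $[y,z]$ remains a side. Lifetimes are finite.

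(ii) *Let $z=L^{-1}w$ be born at time $i_0$. Then $[w,z]$ is a side of $P_i$ for $i_0<i\le\tau(w)$. Moreover, $z$ is a vertex of $P_{\tau(w)+1}$, and $R^{-1}z$ is not born before time $\tau(w)+1$.*

Indeed, $z$ is a vertex of $P_{i_0+1}$, and it directly follows $w$ there if $w$ survives. No second point can be born on a side following $w$. So while $[w,z]$ is a side, $R^{-1}z$ is not born, and $z$ survives to the next polygon. Induction on $i$ proves (ii). Its mirror image holds for $R^{-1}w$.

Statement (ii) and its mirror image give (a).

For (b), fix $w$ and put $y=R^{-1}w$, $z=L^{-1}w$ and $i=\tau(w)$. By (ii), the points $y$ and $z$ lie on the two sides of $P_i$ at $w$. They are vertices of $P_{i+1}$. No other vertex of $P_{i+1}$ lies on $[y,w]\cup[w,z]$. So $[y,z]$ is a side of $P_{i+1}$, and $\Delta(y,z,w)<0$.

By (ii) and (i), some point $c$ is born on this side. Then $Lc=y$ and $Rc=z$, so
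$$L^{-1}R^{-1}w=c=R^{-1}L^{-1}w.$$
As $w$ was arbitrary, (b) follows.

For (c), let $[y,z]$ be a side of $P_i$. If $L^{-1}y$ was born earlier, then $z=\alpha y$ by (ii). If $R^{-1}z$ was born earlier, then $z=\beta y$. Otherwise (i) gives $z=\beta\alpha y$. ∎

Put $\sigma=\alpha\beta$. The segment $[w,\sigma w]$ contains $\alpha w$, and consists of an $\alpha$-step followed by a $\beta$-step. Applying Lemma 14(b) to $c=L^{-1}w$ and to $c=R^{-1}w$ gives
$$\sigma w\text{ and }\sigma^{-1}w\text{ lie strictly to the left of the track of }w.\tag{9}$$

By Lemma 14(c), the boundary of $P$ is a path made of $U$ steps $\alpha$ and $V$ steps $\beta$, for some integers $U,V$. The points $z_j$ lie on $b$ distinct sides, and each of these contributes a step of both kinds. Hence
$$U,V\ge b.\tag{10}$$

The group generated by $\alpha$ and $\beta$ is transitive on $\Gamma$. It connects all vertices of each $P_i$, and a birth connects $P_i$ to $P_{i+1}$.

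To keep track of arguments, put
$$\tilde\Gamma=\{\zeta\in\mathbb C:e^\zeta\in\Gamma\},\qquad \log\lambda=\log\rho+2\pi ix,\qquad \Lambda=\mathbb Z\log\lambda+2\pi i\mathbb Z,$$
where $\lambda=\rho e^{2\pi ix}$ and $0<x<1$. The classes of $\tilde\Gamma$ modulo $\Lambda$ correspond to the $b$ orbits.

Lift $\alpha$ and $\beta$ to $\tilde\Gamma$ so that each raises the imaginary part by a number in $(0,\pi)$. The lifts commute with translations by $\Lambda$. They also commute with each other, since the triangle $Lc,\,LRc,\,Rc$ does not contain $0$.

The map $\alpha^U\beta^V$ adds $2\pi i$ to a lift of a vertex of $P$. So the lifted abelian group $\mathcal G=\langle\alpha,\beta\rangle$ is transitive on $\tilde\Gamma$. A map commuting with a transitive group is determined by its value at one point. Consequently:

* $\alpha^U\beta^V$ is translation by $2\pi i$.
* All translations by $\Lambda$ belong to $\mathcal G$.
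* An element of $\mathcal G$ that preserves one class is such a translation.

Thus $G=\mathcal G/\Lambda$ has order $b$ and acts simply transitively on the orbits.

**Lemma 15.** *Start at any point of $\Gamma$ and take $U$ steps $\alpha$ and $V$ steps $\beta$ in any order. The path runs once around a convex polygon. This polygon has a vertex wherever a $\beta$-step ends or an $\alpha$-step begins.*

*Proof.* The path is closed, and its argument increases strictly by a total of $2\pi$. So it is simple.

At a point $w$ of the path, an incoming $\alpha$-step and an outgoing $\beta$-step follow the track of $w$. An incoming $\beta$-step has the direction of $w-\sigma^{-1}w$. An outgoing $\alpha$-step has the direction of $\sigma w-w$.

All these directions lie in $(\arg w,\arg w+\pi)$. By (9), the direction of the track lies strictly after that of $w-\sigma^{-1}w$ and strictly before that of $\sigma w-w$. So the path never turns right, and it turns strictly left at the stated points. ∎

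### 4.4 One of the bijections is a multiplication

We use an elementary fact about real Möbius maps.

**(P)** If $g(0)=0$ and $0<g(1)<1$, then $g(t)<t$ for all small $t$ of at least one sign.

This is clear if $g'(0)\ne1$. If $g'(0)=1$, then $g(t)=t/(1+\kappa t)$, and $0<g(1)<1$ forces $\kappa>0$.

**Lemma 16.** *At least one of $\alpha,\beta$ is trivial in $G$.*

*Proof.* Suppose neither is. We construct an allowed motion in which one inequality (8) becomes strict, contradicting Lemma 12.

Fix $w_0\in\Gamma$, and put $w_i=\sigma^iw_0$ and $c_i=\alpha w_i$. Then
$$Lc_i=w_i,\qquad Rc_i=w_{i+1},\qquad Rw_i=Lw_{i+1}.$$
By Lemma 14(b), the point $Rw_i$ lies strictly to the right of the line from $w_i$ to $w_{i+1}$. Write
$$\Delta_i(t)=\Delta\big(w_i(t),w_{i+1}(t),c_i(t)\big).$$

**Case 1: $\sigma$ does not generate $G$.**

Let $m$ be the order of $\sigma$ in $G$. We move only the orbits of $w_1,\dots,w_m$, each point along its track. Neither $\alpha$ nor $\beta$ lies in $\langle\sigma\rangle$, so all the points $Lw_i$, $Rw_i$ and $c_i$ stay fixed. The only conditions (8) to check are $\Delta_i\ge0$ for $0\le i<m$.

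Parametrize the track of $w_i$ by $(1-t)w_i+tRw_i$. Central projection through $c_i$, from the track of $w_{i+1}$ to the track of $w_i$, is a Möbius map $g_i$ with $g_i(0)=0$.

This map sends $(0,1]$ into $(0,1)$. To see this, take a line through $c_i$ and a point of $(w_{i+1},Rw_{i+1}]$. It enters the triangle $w_i,\,Rw_i,\,w_{i+1}$ at $c_i$. It misses the side $[Rw_i,w_{i+1}]$, because it meets the line of that side elsewhere. So it crosses $(w_i,Rw_i)$.

Hence $g=g_0\circ\dots\circ g_{m-1}$ satisfies the hypotheses of (P).

Give $w_m$ the parameter $t$, and place $w_{m-1},\dots,w_1$ by successive projection. Then $\Delta_i=0$ for $1\le i<m$. The point $w_0$ lies in the orbit of $w_m$, so it also has parameter $t$. The parameter $g(t)$ would make $\Delta_0$ vanish.

For small $t$, the quantity $\Delta_0$ increases with the parameter of $w_0$, because $\Delta(Rw_0,w_1,c_0)>0$. So $\Delta_0(t)$ has the sign of $t-g(t)$. By (P), a short interval on one side of $0$ gives the required motion.

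**Case 2: $\sigma$ generates $G$.**

Then $\alpha=\sigma^e$ and $\beta=\sigma^{1-e}$ in $G$, with $2\le e\le b-1$. Conjugation replaces $e$ by $b+1-e$, so we may assume $2e\le b+1$. Number the orbits modulo $b$ so that $w_i$ lies in orbit $i$. Then $c_i$ lies in orbit $i+e$, and the conditions (8) are $\Delta_i\ge0$ for $0\le i<b$.

*Convex position.* By (10), we have $e+1\le b\le U,V$. By Lemma 15, the points $w_0,\dots,w_{e+1}$ are consecutive vertices of a convex polygon. They are distinct unless $U=V=e+1$.

In that exceptional case $b=e+1$, so $e=2$ and $b=U=V=3$. Then $P$ is a triangle and every $\ell_j=1$. Since $L$ and $R$ preserve no orbit, each $\lambda u_j$ lies on the side opposite $u_j$.

The resulting stochastic matrix has trace zero and eigenvalues $1,\lambda,\bar\lambda$. So $\operatorname{Re}\lambda=-\tfrac12$, and
$$\lambda^3=(1-\rho^2)\lambda+\rho^2.$$
The triangle with vertices $1,\lambda,\lambda^2$ is then admissible and uses only one orbit. This contradicts minimality. Hence $w_0,\dots,w_{e+1}$ are distinct.

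*The motion.* Move only the orbits $1,\dots,e$. Put
$$w_e(t)=(1-t)w_e+tw_{e+1}.$$
For $i=e-1,\dots,1$, let $w_i(t)$ be the point where the line through $w_{i+1}(t)$ and $c_i$ meets the track of $w_i$. These points are finite for small $t$, and are defined for all $t$ in the projective plane.

For $1\le i<e$, the point $c_i$ is fixed, since $e<i+e\le b$. So $\Delta_i=0$.

For $e\le i<b$, both $w_i(t)$ and $w_{i+1}(t)$ stay on the original line $w_iw_{i+1}$. The point $c_i$ is not in orbit $e$. It is therefore fixed or moves along its track, which is the same line. Again $\Delta_i=0$.

It remains to consider $\Delta_0$. We have $c_0=\lambda^hw_e$ for some integer $h$, and then $c_1=\sigma c_0=\lambda^hw_{e+1}$. Hence
$$c_0(t)=(1-t)c_0+tc_1.$$
Let the line through $w_0$ and $w_1(t)$ meet the line $c_0c_1$ at $(1-g(t))c_0+g(t)c_1$. As a composition of central projections, $g$ is a Möbius map, and $g(0)=0$.

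Since $\Delta(w_0,w_1,c_1)>0$, the quantity $\Delta_0(t)$ has the sign of $t-g(t)$ for small $t$. By (P), it suffices to prove that $0<g(1)<1$.

*The value $g(1)$.* Choose a point $o$ just beyond the midpoint of $[w_{e+1},w_0]$, so that $o,w_0,\dots,w_{e+1}$ are the vertices of a convex polygon $Q$. By a projective transformation, send to infinity a line that meets $Q$ only at $o$. This preserves segments in $Q\setminus\{o\}$.

Choose coordinates in which $o$ is the upward vertical direction. Then $w_0,\dots,w_{e+1}$ become the vertices of the graph of a convex piecewise linear function, and we may take them to run from left to right. By (9), the track of $w_i$ meets $Q$ only at $w_i$ for $1\le i<e$. Its slope is therefore strictly between the slopes of the two adjacent sides.

Write $w_i'=w_i(1)$. We show, for $i=e,\dots,1$, that $w_i'$ has larger abscissa than $w_i$ and lies strictly above the line $w_{i-1}w_i$. This holds for $w_e'=w_{e+1}$.

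Suppose it holds for $i+1$. The line $c_iw_{i+1}'$ then has larger slope than $w_iw_{i+1}$. It lies below the track of $w_i$ at the abscissa of $w_i$, and above that track at $c_i$. So the abscissa of $w_i'$ is strictly between those of $w_i$ and $c_i$. The track has larger slope than $w_{i-1}w_i$, so $w_i'$ lies above that line. This completes the induction.

In particular, $w_1'$ lies above the line $w_0w_1$ and vertically below a point of $(w_1,c_1)$. It therefore lies below the line $w_0c_1$. So the slope of $w_0w_1'$ is strictly between the slopes of $w_0c_0$ and $w_0c_1$. This line crosses $(c_0,c_1)$, which means that $0<g(1)<1$. ∎

### 4.5 Proof of Proposition 10

Conjugating if necessary, assume that $\alpha$ is trivial in $G$. Then $\beta$ generates $G$. On $\tilde\Gamma$ we have
$$\alpha\zeta=\zeta+q\log\lambda-2\pi ip,\qquad \beta^b\zeta=\zeta-s\log\lambda+2\pi ir$$
for some integers $p,q,r,s$.

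Every translation by $\Lambda$ has the form $\alpha^i\beta^j$ with $b\mid j$. So the two displayed translations generate $\Lambda$, and $|qr-ps|=1$. Their imaginary parts are
$$A=2\pi(qx-p)\in(0,\pi),\qquad B=2\pi(r-sx)>0.$$

Fix $w\in\Gamma$ and now put $w_j=\beta^jw$. Then $Lw_j=\lambda^{-q}w_j$ and $Rw_j=w_{j+1}$, so (2) holds. The points $w_1,\dots,w_b$ represent the $b$ orbits.

Both $Lw_j$ and $Rw_j$ are vertices at the time $\tau(w_j)-\ell(w_j)$ when $w_j$ is born. Together with Lemma 14(a), this gives
$$1\le q=\tau(w_j)-\tau(Lw_j)\le\ell(w_j),\qquad 1\le\tau(w_j)-\tau(w_{j+1})\le\ell(w_j).$$
The first inequality and (7) give $q\le n$ and $b\le d_{\mathbf n}(q)$. Summing the second over $j$ gives $1\le s\le N\le n$. Finally, $p/q<x<r/s$, so $qr-ps=1$. ∎

## 5. Proofs of the main results

**Proof of Theorem 1.**

*Real points.* Use the last two states of a path, or two free states, as a closed set with transition matrix $\begin{pmatrix}0&1\\a&1-a\end{pmatrix}$. This realizes $1$ and every $-a\in[-1,0]$.

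If $k\ge2$, two free states with matrix $\begin{pmatrix}1&0\\1-a&a\end{pmatrix}$ realize every $a\in[0,1]$. If $k=1$, an eigenvalue satisfies $\lambda^n\in\operatorname{conv}\{1,\dots,\lambda^{n-1}\}$. This is impossible for $0<\lambda<1$.

*Farey angles.* Let $\lambda$ be nonreal with $|\lambda|=1$, and let $P$ be admissible. Comparing areas gives $\lambda P=P$. So $\lambda$ permutes at most $n$ vertices, and is a root of unity of order at most $n$.

Conversely, the powers of such a root span an admissible polygon. With Lemma 7, this settles every $x\in F_n$.

*Attainment.* Let $x\notin F_n$ and $d=d_{\mathbf n}(q)$, and suppose $\rho_d(x)>0$. The statement is symmetric under $x\mapsto1-x$, so assume $p/q<x<r/s$. Lemma 8 gives a ring of size $d$ for $\rho_d(x)e^{2\pi ix}$. Lemma 9(a) gives the required matrix, and Lemma 7 gives all smaller moduli.

*Upper bound.* Let $x\notin F_n$, and suppose the ray contains a nonzero point of $\Theta(\mathbf n)$. Its point $\lambda$ of largest modulus $\rho$ is extremal. Take the ring given by Proposition 10, conjugating if necessary. Lemma 9(b) forces $q+s>n$, so its fractions are the neighbours of $x$ in $F_n$.

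If the ring has $q<s$, then Lemma 8 with $d=d_{\mathbf n}(q)$ gives $\rho\le\rho_d(x)$.

If the ring has $q>s$, then $2q>n$, so $b=1$. For $d=1$, inequality (3) is symmetric in $(q,A)$ and $(s,B)$. Hence $\rho\le\rho_1(x)$, and (5) finishes the proof. ∎

**Proof of Theorem 2.** Choose a longest prescribed path ending at each $f_j$. These paths are disjoint. Letting the free states move only within their union realizes all of $\Theta(\mathbf n)$.

A cycle of $\varphi$ contributes its roots of unity. If there is a cycle, let every free state stay in place with probability $a$ and otherwise enter the cycle. This realizes any $a\in[0,1]$.

Conversely, the states from which $\varphi$ never leads to a free state form a closed set. The nonzero eigenvalues of its block are the listed roots of unity.

Let $\lambda\ne0$ be an eigenvalue of the complementary block, with eigenvector $v$. If $\varphi^m(i)=f_j$, then $v_i=\lambda^{-m}v_{f_j}$. So the values of $v$ form progressions of lengths $n_1,\dots,n_k$. Hence $\lambda$ is an eigenvalue of a substochastic matrix of type $\mathbf n$, which is stochastic if $\varphi$ has no cycle.

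Lemma 7 covers nonreal $\lambda$. Real $\lambda$ are covered because $[-1,0]\subseteq\Theta(\mathbf n)$. ∎

**Proof of Corollary 3.** Declare $k$ rows free, including all random rows. By the preceding proof, a nonreal eigenvalue is either a root of unity of order at most $n$, or an eigenvalue of a substochastic matrix of some type $\mathbf m$ with $k$ parts and sum at most $n$.

Increase one part to obtain $\mathbf n\succeq\mathbf m$ with sum $n$. Then $d_{\mathbf n}(q)\le\min(k,\lfloor n/q\rfloor)$. Lemma 7, Theorem 1 and (5) give the upper bound.

For attainment with $x\notin F_n$, use $d=\min(k,\lfloor n/q\rfloor)$ paths, each of length at least $q$. For $x\in F_n$, use a single path. The two $2\times2$ matrices above, padded with an identity block, give $[-1,1]$ with one random row.

A stochastic matrix with at most $n+k$ nonzero entries has at most $k$ random rows. The largest modulus on a ray is attained by a permutation matrix or by a matrix with $n+d$ nonzero entries. This proves the last assertion. ∎

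**Proof of Corollary 4.** The block companion matrices of these polynomials are exactly the stochastic matrices of type $(m,\dots,m)$, up to the order of the states. A set of paths has total length at least $q$ exactly when it has at least $\lceil q/m\rceil$ members. ∎

**Proof of Corollary 5.** The dichotomy follows from Theorem 1 and (5). A grouping of the paths is a certificate, so the problem is in NP.

The problem 3-Partition is NP-complete with unary input [GJ]. Given $3d$ integers in $(q/4,q/2)$ with sum $dq$, it asks whether they split into $d$ sets of sum $q$. We may assume $d\ge2$.

Take these integers as $\mathbf n$, and take a Farey interval of order $n=dq$ with endpoint $1/q$. Its other denominator exceeds $n-q\ge q$. The arc lies in $\Theta(\mathbf n)$ exactly when $d_{\mathbf n}(q)=d$, that is, exactly when the partition exists. ∎

## References

[DD] N. Dmitriev and E. Dynkin, On characteristic roots of stochastic matrices, *Izv. Akad. Nauk SSSR Ser. Mat.* 10 (1946), 167–184.

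[GJ] M. R. Garey and D. S. Johnson, *Computers and Intractability*, Freeman, 1979.

[I] H. Ito, A new statement about the theorem determining the region of eigenvalues of stochastic matrices, *Linear Algebra Appl.* 267 (1997), 241–246.

[JP] C. R. Johnson and P. Paparella, A matricial view of the Karpelevič theorem, *Linear Algebra Appl.* 520 (2017), 1–15.

[Ka] F. I. Karpelevič, On the characteristic roots of matrices with nonnegative elements, *Izv. Akad. Nauk SSSR Ser. Mat.* 15 (1951), 361–383.

[KeS] R. Kenyon and S. Sheffield, Dimers, tilings and trees, *J. Combin. Theory Ser. B* 92 (2004), 295–317.

[Ki] S. Kirkland, An eigenvalue region for Leslie matrices, *SIAM J. Matrix Anal. Appl.* 13 (1992), 507–529.

[KLS] S. Kirkland, T. Laffey and H. Šmigoc, The Karpelevič region revisited, *J. Math. Anal. Appl.* 490 (2020), 124332.

[KS] S. Kirkland and H. Šmigoc, Stochastic matrices realising the boundary of the Karpelevič region, *Linear Algebra Appl.* 635 (2022), 116–138.

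[VG1] B. Verbeken and V. Ginis, The eigenvalue region of a family of Markov chains with randomness confined to two states, arXiv:2609.31768 (2026).

[VG2] B. Verbeken and V. Ginis, A proof of the Karpelevič theorem via invariant polygons, arXiv:2609.26058 (2026).
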